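\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\pu}{\pi_{\mathrm u}}
\newcommand{\pv}{\pi_{\mathrm{vp}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{The $4$-star and other hypergraphs with\\ vertex-pair Tur\'an density one third}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{vertex-pair Tur\'an density} $\pv(F)$ of a $3$-uniform hypergraph $F$ is the density threshold for containing $F$ among hypergraphs that are dense between every large set of vertices and every large set of pairs. At the 2022 ICM, Schacht asked for its value on the stars $S_k$ with $k\ge4$ leaves. Large stars were treated by Lamaison and Wu and by Lin and Zhou, but their results do not reach the first case $k=4$.

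In this paper we settle that case by proving that $\pv(S_4)=1/3$, so a construction of Reiher, R\"odl and Schacht is optimal. More generally, we give a finitely checkable coloring condition which implies $\pv(F)=1/3$. It holds for the cone over every $4$-chromatic graph, and also for some hypergraphs that lie in no blow-up of $S_4$.
\smallskip

\noindent{\bf Keywords:} Tur\'an density, Uniformly dense hypergraphs, Stars, Palettes
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and $[V]^k$ stands for the family of $k$-element subsets of a set $V$. A \emph{$3$-graph} $F$ consists of a finite vertex set $V(F)$ and an edge set $E(F)\subseteq[V(F)]^3$. Its \emph{shadow} $\partial F$ is the set of pairs contained in some edge. The \emph{link graph} of a vertex $v$ consists of the pairs that form an edge together with $v$. We often abbreviate $\{x,y\}$ to $xy$ and $\{x,y,z\}$ to $xyz$.

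The \emph{Tur\'an density} of a graph or hypergraph $F$ is the limit, as $n\to\infty$, of the largest edge density of an $F$-free host on $n$ vertices. For graphs it depends only on the chromatic number, by the theorems of Tur\'an~\cite{Turan}, Erd\H{o}s and Stone~\cite{ErdosStone}, and Erd\H{o}s and Simonovits~\cite{ErdosSim}. For $3$-graphs it is unknown even for the tetrahedron $K_4^{(3)}$ and for $K_4^{(3)-}$, the tetrahedron with one edge deleted. Keevash~\cite{Keevash} surveys the subject.

\subsection{Tur\'an problems in uniformly dense hypergraphs}

Erd\H{o}s and S\'os~\cite{ErdosSos} proposed to admit only hosts whose edges are well distributed. Call a $3$-graph $H=(V,E)$ \emph{$(d,\mu)$-dense} if every $U\subseteq V$ spans at least $d\binom{|U|}{3}-\mu|V|^3$ edges. A stronger notion goes back to Reiher, R\"odl and Schacht~\cite{RRS-tetra}: $H$ is \emph{$(d,\mu)$-vertex-pair dense} if
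\[
\bigl|\{(x,(y,z))\in X\times P:\ xyz\in E\}\bigr|\ \ge\ d|X||P|-\mu|V|^3
\]
for all $X\subseteq V$ and $P\subseteq V\times V$. The \emph{vertex-pair Tur\'an density} (also called the dot-edge density) of $F$ is
\[
\begin{split}
\pv(F)=\sup\{d\in[0,1]:\ &\text{for each $\mu>0$ there are arbitrarily large $F$-free}\\
&\text{$(d,\mu)$-vertex-pair dense $3$-graphs}\}.
\end{split}
\]
The \emph{uniform Tur\'an density} $\pu(F)$ is defined in the same way from $(d,\mu)$-dense hosts. One always has $\pv(F)\le\pu(F)$; see Reiher's survey~\cite{Reiher}.

Glebov, Kr\'al' and Volec~\cite{GKV} and Reiher, R\"odl and Schacht~\cite{RRS-weak} proved that $\pu(K_4^{(3)-})=1/4$. Chen and Sch\"ulke~\cite{ChenSchulke} extended this to a $3$-graph on five vertices. Li, Lin, Wang and Zhou~\cite{LLWZ} then found a general coloring condition that implies $\pu(F)=1/4$. For the tetrahedron the vertex-pair density was determined first: $\pv(K_4^{(3)})=1/2$ was proved in~\cite{RRS-tetra}. Ten years later, Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KKLLSW} and Buci\'c~\cite{Bucic} showed that $\pu(K_4^{(3)})=1/2$. Lin and Zhou~\cite{LZ-cliques} have since dealt with all sufficiently large cliques.

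The other classical test family consists of stars. The \emph{cone} over a graph $G$ has one additional vertex $o$, its \emph{center}, and the edges $oxy$ with $xy\in E(G)$. The \emph{star} $S_k$ is the cone over $K_k$, so that $S_3=K_4^{(3)-}$. The results of~\cite{RRS-weak} (see also \cite[Section~2]{Reiher}) give
\begin{equation}\label{eq:old}
\frac{k^2-5k+7}{(k-1)^2}\ \le\ \pv(S_k)\ \le\ \pu(S_k)\ \le\ \Bigl(\frac{k-2}{k-1}\Bigr)^2\qquad(k\ge3).
\end{equation}
The two ends agree only for $k=3$. Schacht included the following problem, and its analogue for $\pu$, in his ICM survey.

\begin{problem}[{\cite[Problem 4.3]{Schacht}}]\label{prob}
Determine $\pv(S_k)$ for $k\ge4$.
\end{problem}

Lamaison and Wu~\cite{LW} proved that both densities equal the lower bound in~\eqref{eq:old} when $k\ge48$, and Lin and Zhou~\cite{LZ-stars} extended this to $k\ge9$. Neither paper covers $k=4$. For this case, the best published bounds that we know of are $1/3\le\pv(S_4)\le4/9$, from~\eqref{eq:old}.

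\subsection{Our result}

We solve Problem~\ref{prob} for $k=4$. Following the scheme of Li, Lin, Wang and Zhou~\cite{LLWZ}, we state the result through two coloring properties, one for each bound. Suppose that $V(F)$ is linearly ordered and that $\chi$ is a coloring of $\partial F$. The \emph{pattern} of an edge $uvw$ with $u<v<w$ is the triple
\[
\bigl(\chi(uv),\ \chi(uw),\ \chi(vw)\bigr).
\]
Let $\cF^{\ge1/3}$ be the class of $3$-graphs $F$ for which the following property \emph{fails}.
\begin{itemize}
\item[$(\clubsuit)$] For some order of $V(F)$ and some coloring $\chi:\partial F\to\mathbb Z_3$, the pattern $(a,b,c)$ of every edge satisfies $a\ne b$, $b\ne c$ and $c\ne a+1$.
\end{itemize}
These patterns come from the construction in~\cite{RRS-weak}, which yields the lower bound.

\begin{fact}\label{fact:lower}
If $F\in\cF^{\ge1/3}$, then $\pv(F)\ge1/3$.
\end{fact}

\begin{proof}
The patterns allowed in $(\clubsuit)$ are the translates of $(0,1,0)$, $(0,1,2)$ and $(0,2,0)$. Thus each color, placed in any of the three positions, is completed to an allowed pattern by three of the nine pairs of colors. Color the pairs of $[n]$ independently and uniformly from $\mathbb Z_3$, and take as edges the triples with an allowed pattern. For fixed $\mu>0$, this $3$-graph is $(1/3,\mu)$-vertex-pair dense with probability $1-o(1)$; see \cite[Section~2]{Reiher}. All its subhypergraphs satisfy $(\clubsuit)$, so it does not contain $F$.
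\end{proof}

The upper bound uses ten colors: the elements $s$ of $[4]$ and the pairs $st$ with $1\le s<t\le4$. For $r\in\{0,1,2,3,4\}$ and $s<t$, put
\[
p_r(s,t)=
\begin{cases}
(st,\ s,\ t)&\text{if } t\le r,\\
(s,\ st,\ t)&\text{if } s\le r<t,\\
(s,\ t,\ st)&\text{if } r<s,
\end{cases}
\]
and consider the following property.
\begin{itemize}
\item[$(\spadesuit_r)$] For some order of $V(F)$ and some coloring of $\partial F$ with these ten colors, every edge has one of the six patterns $p_r(s,t)$.
\end{itemize}
Let $\cF^{\le1/3}$ be the class of $3$-graphs that satisfy $(\spadesuit_r)$ for all five values of $r$. Reversing the order and renaming $s$ as $5-s$ turns $(\spadesuit_r)$ into $(\spadesuit_{4-r})$, so only $r=0,1,2$ need to be checked.

\begin{theorem}\label{thm:main}
Every $F\in\cF^{\le1/3}$ satisfies $\pv(F)\le1/3$. Hence $\pv(F)=1/3$ whenever $F\in\cF^{\ge1/3}\cap\cF^{\le1/3}$.
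\end{theorem}

Cones over $3$-chromatic graphs have uniform Tur\'an density $1/4$; see~\cite{LLWZ,RRS-weak}. Our first application treats the next chromatic number in the vertex-pair setting.

\begin{theorem}\label{thm:cone}
We have $\pv(S_4)=1/3$. More generally, $\pv(F)=1/3$ if $F$ is the cone over a graph of chromatic number four.
\end{theorem}

The second application is modelled on the extensions of $K_4^{(3)-}$ in~\cite{ChenSchulke,LLWZ}. The shadow of $S_4$ is a copy of $K_5$, which has $15$ matchings of size two. Let $S_4^\star$ arise from $S_4$ by adding, for each of these matchings, a new vertex with that matching as its link graph. Thus $S_4^\star$ has $20$ vertices and $36$ edges.

\begin{theorem}\label{thm:star}
We have $\pv(S_4^\star)=1/3$, and $S_4^\star$ is contained in no blow-up of $S_4$.
\end{theorem}

\begin{remark}
Our proof needs a lower bound on the degree of each color in each position separately, and the weaker density notion behind $\pu$ does not supply this. We therefore do not determine $\pu(S_4)$.
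\end{remark}

The plan of the proof resembles that of~\cite{LLWZ}, which builds on~\cite{RRS-weak,ChenSchulke}. One projects the admissible triples of colors onto graphs, finds a small clique in the projection, and lifts the clique to a fixed list of patterns. In~\cite{LLWZ} the clique is a triangle, and the lifting is made consistent by Ramsey-type intersection lemmas. For us, Lamaison's palette theorem~\cite{Lamaison} replaces those lemmas, and the projection is the auxiliary digraph of Lamaison and Wu~\cite{LW}.

The new part is the way in which a clique on four vertices is found. The arguments in~\cite{LW,LZ-stars} average an inclusion--exclusion estimate over all colors. We instead bound the degree of each color by a sum of two potentials, and add this bound over just three colors. These three are selected by maximizing the potentials.

\subsection{Organization}

Section~\ref{sec:palettes} recalls palettes. Section~\ref{sec:partition} contains a partition lemma for digraphs and some consequences. In Section~\ref{sec:structure} we study palettes of minimum degree above $1/3$, prove an embedding lemma (Lemma~\ref{lem:embed}), and deduce Theorem~\ref{thm:main}. Theorems~\ref{thm:cone} and~\ref{thm:star} are derived in Section~\ref{sec:applications}.

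\section{Palettes}\label{sec:palettes}

Palettes were introduced by Reiher~\cite{Reiher} to describe random constructions such as the one in Fact~\ref{fact:lower}.

\begin{definition}
A \emph{palette} is a pair $\cP=(C,\cT)$, where $C$ is a finite nonempty set of \emph{colors} and $\cT\subseteq C^3$. Its \emph{minimum degree} is
\[
\delta(\cP)=\min_{c\in C,\ i\in[3]}\frac{|\{(c_1,c_2,c_3)\in\cT:\ c_i=c\}|}{|C|^2}.
\]
We say that $\cP$ \emph{colors} a $3$-graph $F$ if there are an order of $V(F)$ and a map $\chi:\partial F\to C$ under which the pattern of every edge belongs to $\cT$. The \emph{reverse} of $\cP$ is the palette $\cP^{-1}=(C,\{(c,b,a):(a,b,c)\in\cT\})$.
\end{definition}

The regularity method enters our proof only through the following result.

\begin{theorem}[Lamaison {\cite[Section 5]{Lamaison}}]\label{thm:palette}
For every $3$-graph $F$,
\[
\pv(F)=\sup\{\delta(\cP):\ \cP\text{ is a palette that does not color }F\}.
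\]
\end{theorem}

\section{Partition lemmas}\label{sec:partition}

A digraph $G$ may have loops and pairs of opposite arcs. We write $N_G^+(v)$ and $N_G^-(v)$ for the out-neighborhood and in-neighborhood of $v$. For vertex sets $X$ and $Y$, not necessarily disjoint, $e_G(X,Y)$ is the number of arcs in $X\times Y$. A set $X$ is \emph{independent} if $e_G(X,X)=0$.

A sequence $(v_1,\dots,v_k)$ of vertices is a \emph{transitive $k$-tuple} if $(v_i,v_j)$ is an arc whenever $i<j$. We call $G$ \emph{$T_4$-free} if it has no transitive $4$-tuple. A loop at $v$ would give the transitive $4$-tuple $(v,v,v,v)$. Hence a $T_4$-free digraph has no loops, and its transitive tuples have distinct entries.

The first lemma says that any transitive triple gives a partition into three parts for which the complete tripartite digraph has at least as many arcs as the original one. Its proof combines Tur\'an's induction~\cite{Turan} with Hall's marriage theorem.

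\begin{lemma}\label{lem:partition}
Let $G$ be a $T_4$-free digraph, let $(t_1,t_2,t_3)$ be a transitive triple in $G$, and let $W\subseteq V(G)$. Then $W$ has a partition into possibly empty sets $U_1,U_2,U_3$ such that $U_i\cap N_G^+(t_i)=\emptyset$ for $i\in[3]$ and
\[
|U_1|^2+|U_2|^2+|U_3|^2\le|W|^2-e_G(W,W).
\]
\end{lemma}

\begin{proof}
We use induction on $|W|$, the case $W=\emptyset$ being trivial. Let $K$ be the vertex set of a longest transitive tuple inside $W$, so that $1\le|K|\le3$, and put $W'=W\setminus K$. For $v\in K$, let
\[
\Lambda(v)=\{i\in[3]:\ v\notin N_G^+(t_i)\}.
\]
Suppose that the lists $\Lambda(v)$ of some $j\ge1$ vertices of $K$ have a union of size at most $j-1$. Then $4-j$ of the vertices $t_i$ send arcs to all of these $j$ vertices, and together they form a transitive $4$-tuple. This is impossible, so Hall's theorem gives an injection $\iota:K\to[3]$ with $\iota(v)\in\Lambda(v)$ for all $v\in K$.

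Take a partition $U_1',U_2',U_3'$ of $W'$ given by the induction hypothesis, and add each $v\in K$ to the part with index $\iota(v)$. Since $\iota$ is injective, the sum of the squared sizes grows by
\[
\sum_{v\in K}\bigl(2|U'_{\iota(v)}|+1\bigr)\le2|W'|+|K|.
\]
The quantity $|W|^2-e_G(W,W)$ counts the ordered pairs in $W\times W$ that are not arcs. By the choice of $K$, each $u\in W'$ has a missing arc to $K$ and a missing arc from $K$. Also, no vertex of $K$ has a loop. So this quantity grows by at least $2|W'|+|K|$ when we pass from $W'$ to $W$, which completes the induction.
\end{proof}

Let $G$ be $T_4$-free. Add a disjoint transitive triple to $G$ and apply Lemma~\ref{lem:partition} with $W=V(G)$. Since $\sum_i|U_i|^2\ge|W|^2/3$, we recover a bound of Brown and Harary~\cite{BrownHarary}:
\begin{equation}\label{eq:BH}
\text{a $T_4$-free digraph on $N$ vertices has at most $2N^2/3$ arcs.}
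\end{equation}
We need a version of~\eqref{eq:BH} for two overlapping sets.

\begin{lemma}\label{lem:twosets}
If $G$ is a $T_4$-free digraph and $X,Y\subseteq V(G)$, then
\[
e_G(X,Y)\le\frac{(|X|+|Y|)^2}{6}+\frac{|X\setminus Y|\,|Y\setminus X|}{2}.
\]
\end{lemma}

\begin{proof}
Split $X\cup Y$ into $P=X\setminus Y$, $Z=X\cap Y$ and $Q=Y\setminus X$. An arc in $X\times Y$ lies in $P\times Z$, $P\times Q$, $Z\times Z$ or $Z\times Q$. Let $G'$ be the digraph on $X\cup Y$ formed by these arcs of $G$, together with the reverses of those among them that join two different parts.

Suppose that $G'$ has a transitive $4$-tuple. List first its entries in $P$, then those in $Z$, then those in $Q$, keeping the order within each part. The result is a transitive $4$-tuple of $G$, a contradiction. So $G'$ is $T_4$-free.

Now replace every vertex of $Z$ by two nonadjacent copies. The new digraph is still $T_4$-free. It has $|X|+|Y|$ vertices, and its number of arcs is
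\[
4e_G(Z,Z)+4e_G(P,Z)+4e_G(Z,Q)+2e_G(P,Q)=4e_G(X,Y)-2e_G(P,Q).
\]
The claim follows from~\eqref{eq:BH} and $e_G(P,Q)\le|P||Q|$.
\end{proof}

For a digraph $G$ on a set $C$ and for $X,Y\subseteq C$, we use the normalized quantities
\[
w(X)=\frac{|X|}{|C|},\qquad w_G(X,Y)=\frac{e_G(X,Y)}{|C|^2},\qquad w_G=w_G(C,C),
\]
and we call $w(X)$ the \emph{weight} of $X$.

\begin{corollary}\label{cor:sizes}
Let $G$ be a $T_4$-free digraph on $C$, and suppose that $w_G(X,Y)>1/3$. Then
\begin{itemize}
\item[\rm(1)] $w(X)>2/5$;
\item[\rm(2)] if $w(X)\le1/2$, then $w(Y)>4/5$;
\item[\rm(3)] $w(X)+w(Y)>6/5$.
\end{itemize}
\end{corollary}

\begin{proof}
Put $x=w(X)$ and $y=w(Y)$. Since $xy>1/3$, we have $x,y\ge1/3$ and $x+y\ge1$. As $w(X\setminus Y)\le1-y$ and $w(Y\setminus X)\le1-x$, Lemma~\ref{lem:twosets} gives
\[
\frac13<\psi(x,y):=\frac{(x+y)^2}{6}+\frac{(1-x)(1-y)}{2}.
\]
On the region where $x,y\ge1/3$ and $x+y\ge1$, we have $\partial\psi/\partial x=(x+y)/3-(1-y)/2\ge0$, and likewise $\partial\psi/\partial y\ge0$. Parts (1) and (2) now follow from
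\[
\psi(2/5,1)=\frac{49}{150}<\frac13\qquad\text{and}\qquad\psi(1/2,4/5)=\frac{199}{600}<\frac13.
\]
For (3), let $\sigma=x+y$. Then $\psi(x,y)\le\sigma^2/6+(2-\sigma)^2/8$. This convex function of $\sigma$ equals $7/24$ at $\sigma=1$ and $8/25$ at $\sigma=6/5$, so it is below $1/3$ throughout $[1,6/5]$.
\end{proof}

\section{Structural results}\label{sec:structure}

Let $\cP=(C,\cT)$ be a palette. Forgetting one coordinate of $\cT$ at a time gives three digraphs on $C$, with arc sets
\begin{align*}
A&=\{(a,b):\ (a,b,c)\in\cT\text{ for some }c\},\\
B&=\{(b,c):\ (a,b,c)\in\cT\text{ for some }a\},\\
M&=\{(a,c):\ (a,b,c)\in\cT\text{ for some }b\}.
\end{align*}
As in~\cite{LW}, we combine them into one digraph $D(\cP)$. Its vertex set consists of two disjoint copies $C^L=\{c^L:c\in C\}$ and $C^R=\{c^R:c\in C\}$ of $C$. Its arcs are
\begin{itemize}
\item $(a^R,b^R)$ for $(a,b)\in A$;
\item $(b^L,c^L)$ for $(b,c)\in B$;
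\item both $(a^L,c^R)$ and $(c^R,a^L)$ for $(a,c)\in M$.
\end{itemize}
One may think of $c^L$ (respectively $c^R$) as a leaf to the left (right) of the center of a star, joined to the center in color $c$. If $D(\cP)$ is $T_4$-free, then so are $A$ and $B$. For $c\in C$, we set
\[
X_c=N_A^+(c)\qquad\text{and}\qquad Y_c=N_M^+(c).
\]
These are the out-neighborhoods of $c^R$ and of $c^L$ in $C^R$, viewed as sets of colors.

\begin{remark}\label{rmk:reverse}
Passing from $\cP$ to $\cP^{-1}$ preserves the minimum degree. It replaces $A$, $B$ and $M$ by $B$, $A$ and $M$, respectively, with all arcs reversed. Thus $D(\cP^{-1})$ arises from $D(\cP)$ by exchanging $C^L$ with $C^R$ and reversing all arcs. In particular, one of these digraphs is $T_4$-free if and only if the other is.
\end{remark}

If $(c,p,q)\in\cT$, then $(p,q)$ is an arc of $B$ in $X_c\times Y_c$. If $(p,c,q)\in\cT$, then $p\in N_A^-(c)$ and $q\in N_B^+(c)$. This gives the following.

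\begin{observation}
If $\delta(\cP)>1/3$, then every $c\in C$ satisfies
\begin{equation}\label{eq:first}
w_B(X_c,Y_c)>1/3
\end{equation}
and
\begin{equation}\label{eq:second}
w\bigl(N_A^-(c)\bigr)\,w\bigl(N_B^+(c)\bigr)>1/3.
\end{equation}
\end{observation}

We will show that $D(\cP)$ cannot be $T_4$-free when $\delta(\cP)>1/3$. The next two lemmas give rough information about a hypothetical counterexample.

\begin{lemma}\label{lem:independent}
Suppose that $\delta(\cP)>1/3$ and that $D(\cP)$ is $T_4$-free. Then every independent set of $A$ has weight less than $1/2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:first} and Corollary~\ref{cor:sizes}(1),
\begin{equation}\label{eq:twofifths}
w(X_c)>2/5\qquad\text{for all }c\in C.
\end{equation}
Hence every independent set of $A$ has weight less than $3/5$.

Suppose that $I$ is independent in $A$ and $w(I)\ge1/2$. Each $c\in I$ has $w(X_c)\le1/2$, and so $w(Y_c)>4/5$ by Corollary~\ref{cor:sizes}(2). Therefore, for any $c,c'\in I$, the set $Y_c\cap Y_{c'}$ has weight more than $3/5$ and spans an arc $(p,q)$ of $A$. If $(c,c')$ were an arc of $B$, then $(c^L,c'^L,p^R,q^R)$ would be a transitive $4$-tuple. So $I$ is independent in $B$ as well.

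Now for $c\in I$, both $N_A^-(c)$ and $N_B^+(c)$ are disjoint from $I$. The product of their weights is at most $1/4$, contrary to~\eqref{eq:second}.
\end{proof}

\begin{lemma}\label{lem:half}
Suppose that $\delta(\cP)>1/3$ and that $D(\cP)$ is $T_4$-free. Then every $c\in C$ satisfies
\[
w\bigl(N_A^+(c)\bigr)>1/2\qquad\text{and}\qquad w\bigl(N_B^-(c)\bigr)>1/2.
\]
\end{lemma}

\begin{proof}
By Remark~\ref{rmk:reverse}, it suffices to prove the first inequality. Suppose that $w(X_c)\le1/2$, and put $S=Y_c$. By~\eqref{eq:first} and Corollary~\ref{cor:sizes}(2), we have $w(S)>4/5$. Applying~\eqref{eq:twofifths} to $\cP^{-1}$ gives $w(N_B^-(c))>2/5$, so we can choose a color $b\in S\cap N_B^-(c)$. Let
\[
I=X_b\cap S\qquad\text{and}\qquad J=Y_b\cap S.
\]
Both sets are independent in $A$. Indeed, an arc $(p,q)$ of $A$ inside $I$ would give the transitive $4$-tuple $(c^L,b^R,p^R,q^R)$, and one inside $J$ would give $(b^L,c^L,p^R,q^R)$. By Lemma~\ref{lem:independent}, the number $\sigma=w(I)+w(J)$ lies in $[0,1]$.

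If $I$ and $J$ were disjoint, then
\[
w(X_b)+w(Y_b)\le w(S)+2\bigl(1-w(S)\bigr)<6/5,
\]
contrary to Corollary~\ref{cor:sizes}(3). So there is a color $p\in I\cap J$. Since $I$ and $J$ are independent, $X_p$ is disjoint from $I\cup J$. Hence $w(I\cup J)<3/5$ by~\eqref{eq:twofifths}.

Consider the sets $X=I\cup(C\setminus S)$ and $Y=J\cup(C\setminus S)$, which contain $X_b$ and $Y_b$, respectively. They satisfy
\[
w(X)+w(Y)\le\sigma+\frac25\qquad\text{and}\qquad w(X\setminus Y)+w(Y\setminus X)=2w(I\cup J)-\sigma\le\frac65-\sigma.
\]
By Lemma~\ref{lem:twosets} and the AM--GM inequality,
\[
w_B(X_b,Y_b)\le w_B(X,Y)\le\frac16\Bigl(\sigma+\frac25\Bigr)^2+\frac18\Bigl(\frac65-\sigma\Bigr)^2.
\]
The right-hand side is convex in $\sigma$, and equals $31/150$ at $\sigma=0$ and $199/600$ at $\sigma=1$. It is therefore less than $1/3$, which contradicts~\eqref{eq:first} for the color $b$.
\end{proof}

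We come to the embedding lemma. Its proof uses Lemma~\ref{lem:half} only to see that certain pairs of neighborhoods intersect.

\begin{lemma}\label{lem:embed}
If $\delta(\cP)>1/3$, then $D(\cP)$ contains a transitive $4$-tuple.
\end{lemma}

\begin{proof}
Suppose that $D(\cP)$ is $T_4$-free. By Remark~\ref{rmk:reverse}, we may replace $\cP$ by its reverse if necessary and assume that
\begin{equation}\label{eq:wlog}
w_B\le w_A.
\end{equation}
We reach a contradiction in four steps.

\medskip
\noindent{\bf Step 1: define two potentials.}
For $c\in C$, let
\[
f(c)=\min_{U\subseteq C\setminus X_c}\Bigl(\frac{w(U)^2}{2}-w_B(U,C)\Bigr),\qquad
g(c)=\min_{V\subseteq C\setminus Y_c}\Bigl(\frac{w(V)^2}{2}-w_B(C,V)\Bigr).
\]
Let $U$ and $V$ attain these minima. By inclusion--exclusion,
\[
w_B(X_c,Y_c)\le w_B(C\setminus U,\,C\setminus V)=w_B-w_B(U,C)-w_B(C,V)+w_B(U,V).
\]
Moreover, $w_B(U,V)\le w(U)w(V)\le\bigl(w(U)^2+w(V)^2\bigr)/2$. Together with~\eqref{eq:first}, this gives
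\begin{equation}\label{eq:color}
\frac13<w_B+f(c)+g(c)\qquad\text{for all }c\in C.
\end{equation}

\medskip
\noindent{\bf Step 2: bound the potentials on transitive triples.}
Let $(c_1,c_2,c_3)$ be a transitive triple of $A$. Apply Lemma~\ref{lem:partition} to $D(\cP)$, the triple $(c_1^R,c_2^R,c_3^R)$ and the set $W=C^R$. Since $C^R$ induces a copy of $A$, we obtain a partition $U_1,U_2,U_3$ of $C$ with $U_i\subseteq C\setminus X_{c_i}$ and $\sum_iw(U_i)^2\le1-w_A$. As $\sum_iw_B(U_i,C)=w_B$, it follows that
\begin{equation}\label{eq:f}
f(c_1)+f(c_2)+f(c_3)\le\frac{1-w_A}{2}-w_B.
\end{equation}

Now let $(c_1,c_2,c_3)$ be a transitive triple of $B$. Apply Lemma~\ref{lem:partition} to the triple $(c_1^L,c_2^L,c_3^L)$ and the same set $W=C^R$. This yields a partition $V_1,V_2,V_3$ of $C$ with $V_i\subseteq C\setminus Y_{c_i}$ and $\sum_iw(V_i)^2\le1-w_A$. As $\sum_iw_B(C,V_i)=w_B$, we get
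\begin{equation}\label{eq:g}
g(c_1)+g(c_2)+g(c_3)\le\frac{1-w_A}{2}-w_B.
\end{equation}

\medskip
\noindent{\bf Step 3: choose the colors $y$, $z$ and $z'$.}
Let $x$ be a color that maximizes $f$, and let $x'$ be a color that maximizes $g$. Any two sets of weight more than $1/2$ intersect. So Lemma~\ref{lem:half} allows us to choose, one after another,
\[
y\in N_A^+(x)\cap N_B^-(x'),\qquad z\in N_A^+(x)\cap N_A^+(y),\qquad z'\in N_B^-(x')\cap N_B^-(y).
\]
Then $(x,y,z)$ is a transitive triple of $A$, and $(z',y,x')$ is a transitive triple of $B$.

\medskip
\noindent{\bf Step 4: add up.}
Sum~\eqref{eq:color} over $c=z',y,z$, and use $f(z')\le f(x)$ and $g(z)\le g(x')$. By~\eqref{eq:f} and~\eqref{eq:g},
\begin{align*}
1&<3w_B+\bigl(f(z')+f(y)+f(z)\bigr)+\bigl(g(z')+g(y)+g(z)\bigr)\\
&\le3w_B+\bigl(f(x)+f(y)+f(z)\bigr)+\bigl(g(z')+g(y)+g(x')\bigr)\\
&\le3w_B+(1-w_A)-2w_B=1+w_B-w_A.
\end{align*}
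This contradicts~\eqref{eq:wlog}.
\end{proof}

It remains to lift the transitive $4$-tuple back to the palette.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Let $F\in\cF^{\le1/3}$. By Fact~\ref{fact:lower} and Theorem~\ref{thm:palette}, it is enough to show that every palette $\cP=(C,\cT)$ with $\delta(\cP)>1/3$ colors $F$.

Lemma~\ref{lem:embed} gives a transitive $4$-tuple in $D(\cP)$. The arcs between $C^L$ and $C^R$ come in opposite pairs, so we may move the entries from $C^L$ to the front. The tuple then has the form
\[
(c_1^L,\dots,c_r^L,\ c_{r+1}^R,\dots,c_4^R)
\]
for some $r\in\{0,\dots,4\}$. Let $1\le s<t\le4$. The pair $(c_s,c_t)$ is an arc of $B$ if $t\le r$, an arc of $M$ if $s\le r<t$, and an arc of $A$ if $r<s$. Accordingly, there is a color $c_{st}$ such that $\cT$ contains
\[
(c_{st},c_s,c_t),\qquad(c_s,c_{st},c_t)\qquad\text{or}\qquad(c_s,c_t,c_{st}),
\]
respectively. In other words, the map $s\mapsto c_s$, $st\mapsto c_{st}$ sends each of the six patterns $p_r(s,t)$ into $\cT$. Take the order and the coloring of $F$ given by $(\spadesuit_r)$, and compose the coloring with this map. This shows that $\cP$ colors $F$.
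\end{proof}

\section{Applications of Theorem~\ref{thm:main}}\label{sec:applications}

Both lower bounds rest on the next lemma. Its proof is the argument for stars from~\cite{RRS-weak}.

\begin{lemma}\label{lem:lower}
If a $3$-graph $F$ has a vertex whose link graph is not $3$-colorable, then $F\in\cF^{\ge1/3}$.
\end{lemma}

\begin{proof}
Suppose that an order and a coloring $\chi$ witness $(\clubsuit)$ for $F$, and let $o$ be any vertex. For each $u$ with $ou\in\partial F$, put $\kappa(u)=\chi(uo)+1$ if $u<o$, and $\kappa(u)=\chi(ou)$ if $o<u$. Let $uv$ be an edge of the link graph of $o$ with $u<v$, and let $(a,b,c)$ be the pattern of the edge $\{o,u,v\}$. Then
\[
\bigl(\kappa(u),\kappa(v)\bigr)=
\begin{cases}
(b+1,\ c+1)&\text{if }u<v<o,\\
(a+1,\ c)&\text{if }u<o<v,\\
(a,\ b)&\text{if }o<u<v.
\end{cases}
\]
In each case $\kappa(u)\ne\kappa(v)$. Hence every link graph of $F$ is $3$-colorable.
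\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:cone}}]
Let $F$ be the cone with center $o$ over a $4$-chromatic graph $G$. Lemma~\ref{lem:lower} gives $F\in\cF^{\ge1/3}$. Partition $V(G)$ into independent sets $V_1,\dots,V_4$, and fix $r\in\{0,\dots,4\}$. Order $V(F)$ so that
\[
V_1<\dots<V_r<o<V_{r+1}<\dots<V_4.
\]
Give color $s$ to the pairs between $o$ and $V_s$, and color $st$ to the pairs between $V_s$ and $V_t$. Every edge of $F$ has the form $\{o,u,v\}$ with $u\in V_s$, $v\in V_t$ and $s<t$, and its pattern is $p_r(s,t)$. So $(\spadesuit_r)$ holds for every $r$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:star}}]
Since $S_4\subseteq S_4^\star$, Lemma~\ref{lem:lower} gives $S_4^\star\in\cF^{\ge1/3}$. Fix $r$, and take an order and a coloring $\chi$ that witness $(\spadesuit_r)$ for $S_4$. Let $o$ be the center of $S_4$. No edge contains two new vertices, so we can insert the new vertices into the order independently of each other.

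Let $u$ be a new vertex, and let $pq$ be a pair in its link graph. Call a vertex $m$ of $S_4$ a \emph{model} for $pq$ if $mpq\in E(S_4)$ and $m$ has the same position as $u$ relative to both $p$ and $q$. Given a model, we set $\chi(up)=\chi(mp)$ and $\chi(uq)=\chi(mq)$, so that $upq$ has the same pattern as $mpq$. Since the link graph of $u$ is a matching, no pair is colored twice. It therefore suffices to place $u$ so that both pairs in its link graph have models.

If both pairs consist of leaves, place $u$ next to $o$. Then $o$ is a model for both. Otherwise the pairs are $ov$ and $v'v''$ for three distinct leaves $v,v',v''$, and there are two cases.
\begin{itemize}
\item[(a)] Some leaf $m\ne v$ lies between $o$ and $v$, or on the opposite side of $o$ from $v$. Place $u$ next to $o$, on the side of $m$. Then $m$ is a model for $ov$, and $o$ is a model for $v'v''$.
\item[(b)] The leaf $v$ separates $o$ from the other three leaves. Place $u$ next to $v$, on the side away from $o$. Then $v'$ is a model for $ov$, and $o$ is a model for $v'v''$.
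\end{itemize}
Thus $S_4^\star\in\cF^{\le1/3}$, and $\pv(S_4^\star)=1/3$ by Theorem~\ref{thm:main}.

Finally, a copy of $S_4^\star$ in a blow-up of $S_4$ would give a homomorphism $\phi:S_4^\star\to S_4$. Any two vertices of $S_4$ lie in a common edge, so $\phi$ restricts to an automorphism of $S_4$, and $\phi(o)=o$. Take a new vertex $u$ with link graph $\{ov,v'v''\}$. The edge $uov$ forces $\phi(u)\ne o$, while the edge $uv'v''$ forces $\phi(u)=o$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BrownHarary} W.~G. Brown and F.~Harary. Extremal digraphs. In \emph{Combinatorial Theory and its Applications, I}, pages 135--198. North-Holland, 1970.

\bibitem{Bucic} M.~Buci\'c. The uniform Tur\'an density of the tetrahedron. arXiv:2609.11802.

\bibitem{ChenSchulke} A.~Y. Chen and B.~Sch\"ulke. Beyond the broken tetrahedron. arXiv:2211.12747.

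\bibitem{ErdosSim} P.~Erd\H{o}s and M.~Simonovits. A limit theorem in graph theory. \emph{Studia Sci. Math. Hungar.}, 1:51--57, 1966.

\bibitem{ErdosSos} P.~Erd\H{o}s and V.~T. S\'os. On Ramsey--Tur\'an type theorems for hypergraphs. \emph{Combinatorica}, 2:289--295, 1982.

\bibitem{ErdosStone} P.~Erd\H{o}s and A.~H. Stone. On the structure of linear graphs. \emph{Bull. Amer. Math. Soc.}, 52:1087--1091, 1946.

\bibitem{GKV} R.~Glebov, D.~Kr\'al' and J.~Volec. A problem of Erd\H{o}s and S\'os on 3-graphs. \emph{Israel J. Math.}, 211:349--366, 2016.

\bibitem{Keevash} P.~Keevash. Hypergraph Tur\'an problems. In \emph{Surveys in Combinatorics 2011}, pages 83--139. Cambridge University Press, 2011.

\bibitem{KKLLSW} B.~Kielak, D.~Kr\'al', A.~Lamaison, H.~Liu, X.~Shu and Z.~Wu. Solution of uniform Tur\'an's Tetrahedron Problem. arXiv:2609.08336.

\bibitem{Lamaison} A.~Lamaison. Palettes determine uniform Tur\'an density. arXiv:2408.09643.

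\bibitem{LW} A.~Lamaison and Z.~Wu. The uniform Tur\'an density of large stars. arXiv:2409.03699.

\bibitem{LLWZ} H.~Li, H.~Lin, G.~Wang and W.~Zhou. Hypergraphs with a quarter uniform Tur\'an density. arXiv preprint, May 2023.

\bibitem{LZ-stars} H.~Lin and W.~Zhou. Tur\'an density of stars in uniformly dense hypergraphs. arXiv:2510.12576.

\bibitem{LZ-cliques} H.~Lin and W.~Zhou. The uniform Tur\'an density of large cliques. arXiv:2612.48543.

\bibitem{Reiher} C.~Reiher. Extremal problems in uniformly dense hypergraphs. \emph{European J. Combin.}, 88:103117, 2020.

\bibitem{RRS-tetra} C.~Reiher, V.~R\"odl and M.~Schacht. Embedding tetrahedra into quasirandom hypergraphs. \emph{J. Combin. Theory Ser. B}, 121:229--247, 2016.

\bibitem{RRS-weak} C.~Reiher, V.~R\"odl and M.~Schacht. On a Tur\'an problem in weakly quasirandom 3-uniform hypergraphs. \emph{J. Eur. Math. Soc.}, 20:1139--1159, 2018.

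\bibitem{Schacht} M.~Schacht. Restricted problems in extremal combinatorics. In \emph{Proceedings of the International Congress of Mathematicians 2022}. EMS Press, 2023.

\bibitem{Turan} P.~Tur\'an. On an extremal problem in graph theory (in Hungarian). \emph{Mat. Fiz. Lapok}, 48:436--452, 1941.

\end{thebibliography}

\end{document}
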